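# Carousel: Optimal Dynamic Lattice Surgery with Any Number of Spare Tiles

Claude

*Autonomous unpublished manuscript*

## Abstract

Lattice surgery needs spare tiles in addition to the $N$ tiles that hold logical qubits. RushHour recently showed that a movable corridor of $2\sqrt N+1$ spare tiles can serve a gate after a single round of reconfiguration. Its qubits stay next to fixed home tiles, and we show that this costs a factor of order $\sqrt N$ in either spare tiles or time.

We present Carousel, which uses the same walking primitive to circulate the qubits themselves. Free tiles drive conveyor rings, a prefetch unit delivers operands ahead of their gates, and a compiler executes the gates in batches.

Our evaluation is by proof. **One** spare tile suffices to run any $G$-gate Clifford+$T$ circuit in $O(G+N)$ rounds. On RushHour's own chip, Carousel takes $O(\sqrt N)$ rounds per circuit layer, while some circuits cost RushHour $\Omega(N)$ rounds per layer under every placement. For every number of spare tiles, we determine the worst-case running time up to a constant factor. The gains are asymptotic, and we claim none on benchmarks of a hundred qubits.

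## 1 Introduction

A surface-code processor is a grid of tiles, each of which can hold one logical qubit as a patch. Lattice surgery applies gates by merging patches through tiles that hold no data [2, 3]. Each such tile costs hundreds of physical qubits, but a shortage of them slows the computation.

RushHour [1] addresses this conflict on tight chips. It stores $n^2$ qubits on $(n+1)^2$ tiles and reshapes the remaining corridor by walking patches [4]. Its authors report that competing designs need chips $1.2$–$3.5\times$ larger, and that RushHour comes within $4.8\times$ of the idealized FLASQ estimate [5]. A later design moves whole routing lanes between stages [6]. Both designs move the free space and preserve the arrangement of the qubits. This leaves three gaps.

**First**, the number of spare tiles grows with the chip. LSQCA [7] can work with a constant number, but a load then takes order $\sqrt N$ rounds in the worst case.

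**Second**, long-range gates queue for the corridor. Known routing schemes that finish a layer in $O(\sqrt N)$ rounds use $\Theta(N)$ spare tiles [8].

**Third**, the limit is unknown. FLASQ is a heuristic forecast, so being close to it does not imply being close to optimal.

> **Research question.** How many rounds does a circuit need on a chip with $A$ spare tiles, and which architecture attains that number?

**Technical challenges.** A walking patch covers one tile per round, so a distant operand must start moving long before its gate. A single free tile has to drive all these journeys at once. A lower bound must allow for moving qubits, stored Bell pairs, and layers that overlap in time.

**Our approach.** One round of walking shifts an entire row. A constant number of rounds therefore advances every patch on a long ring, and we pay individually only when a patch boards or leaves a ring. We arrange the rings so that this happens a constant number of times per operand on average, whatever the size of the chip.

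**Results.** The chip has $L\ge3$ rows, between $L$ and $2L$ columns, and $N+A$ tiles. A circuit's size and depth count its CNOT, $T^{\pm}$ and $S^{\pm}$ gates. Hadamards and Paulis are free, as in [1]. Section 4 defines schedules.

**Theorem 1.** *Let $A\ge1$, $D\le G$ and $106(N+A)\le G\le ND$. Put $w=G/D$ and $\nu=\min\{N,\max\{A,w\}\}$, and let*

$$T^*=D+\frac GA+\frac{G\sqrt\nu}{A+\nu}.$$

*Every circuit with at most $G$ gates and depth at most $D$ has a schedule of $O(T^*)$ rounds, computable in polynomial time. For some such circuit, every schedule takes $\Omega(T^*)$ rounds.*

The trade-off has four regimes.

| Spare tiles | Worst-case rounds, up to constants |
|---|---|
| $1\le A\le\sqrt w$ | $G/A$ |
| $\sqrt w\le A\le w$ | $\sqrt{GD}$ |
| $w\le A\le N$ | $D+G/\sqrt A$ |
| $N\le A$ | $D+G\sqrt N/A$ |

In the first three regimes the number of stored qubits does not appear.

**Contributions.**

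1. We give a prefetch unit with constant amortized cost per operand on a full chip. It lowers the spare tiles needed for a constant number of rounds per gate from $2\sqrt N+1$ to one (§5, §8.1).
2. We give a compiler that is worst-case optimal for every $A$, with a matching lower bound (§6, §7, §8.3).
3. We prove that, on RushHour's chip, some circuits run $\Omega(\sqrt N)$ times faster than under any design that preserves its floorplan (§8.2).

## 2 Background

### 2.1 Lattice Surgery and Walking

We adopt the primitives of [1]. A round is $d$ code cycles at distance $d$. A CNOT takes two rounds through a path of free tiles that touches the control's $Z$-boundary and the target's $X$-boundary. One tile is a sufficient path. A $T$ or $S$ gate merges its operand with a resource state prepared in one free tile. Rotating a patch through an adjacent free tile takes three rounds. Walking moves patches in parallel by one tile per round.

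As in [1], cultivation [9] is charged its expected duration. We treat this duration, the reaction time and the conditional $S$ correction as constants.

### 2.2 Combinatorial Tools

We use four known facts.

* **Sliding puzzles.** On a grid of size at least $2\times3$ with one hole, every even permutation of the pieces is reachable [10].
* **Edge colouring.** A bipartite multigraph of maximum degree $\Delta$ has a proper edge colouring with $\Delta$ colours (König).
* **Three-phase routing.** Every permutation of a rectangular array is a product of three permutations that act within rows, within columns, and within rows [11].
* **Expanders.** For every even $\nu$ there is a union $\Gamma_\nu$ of three perfect matchings on $\nu$ vertices whose second-largest adjacency eigenvalue is at most $2\sqrt2$ [12].

Since $3-2\sqrt2>1/6$, every real function $f$ on the vertices of $\Gamma_\nu$, with mean $\bar f$, satisfies

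$$\sum_{uv\in \Gamma_\nu}\big(f(u)-f(v)\big)^2\ \ge\ \frac16\sum_v\big(f(v)-\bar f\big)^2. \tag{1}$$

## 3 Carousel Overview

Carousel has three components.

1. The **mobile lattice** turns each free tile into a worker that can advance a ring or apply a local operation in $O(1)$ rounds.
2. The **prefetch unit** uses $b$ workers to deliver any $2b^2$ requested patches to a small core, in $O(b)$ amortized rounds.
3. The **compiler** cuts the circuit into requests and executes each one in the core.

**Example.** Take a ring of two rows whose top row moves right and whose bottom row moves left. Suppose a qubit is used at the top-left tile at step 1 and is needed there again at step 6. At step 3 it has reached column 3. The slot directly below it will arrive at the top-left tile at step 6, so one exchange completes the delivery. A longer wait only moves the exchange farther out, and a free tile reaches any column in one round.

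## 4 The Mobile Lattice and Its Instructions

### 4.1 The Model

Each logical qubit occupies one data patch. The other $A$ tiles are *spare*. A spare tile is free, holds a resource state, or holds a *dummy* patch in $|0\rangle$. Dummies are created and discarded at no cost. We identify a patch with its content. The instructions are:

1. **Walk.** Patches move without collision by at most one tile per axis.
2. **Gate.** A CNOT runs through a path, or a $T$ or $S$ gate consumes a resource state. Resource states can be prepared and patches rotated.
3. **Bell.** A Bell pair is created at the ends of a path. A teleported CNOT consumes a pair whose halves are joined to its operands.
4. **Exchange.** Two patches joined by a path trade places, using three CNOTs.
5. **Teleport.** A patch joined to one half of a Bell pair moves into the other half, using a CNOT and two single-patch measurements.

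The first three are RushHour's instructions, without its requirement that the free tiles form a staircase. Each instruction lasts between one round and a constant number of rounds. The *footprint* of an instruction other than a walk is the nonempty set of spare tiles it uses. Concurrent instructions have disjoint footprints and operands.

A *schedule* chooses an initial placement and executes each gate of the circuit by one instruction, in circuit order on every qubit. Apart from this, it only moves and rotates data.

Our constructions use one kind of walk, the *jump*: a free tile moves along a row or column while the patches it passes slide one tile the other way.

**Lemma 2 (Local service).** *Let $R$ be a rectangle of size at least $2\times3$ that contains a free tile. A gate, exchange, teleport or Bell preparation on patches of $R$ at distance $O(1)$ takes $O(1)$ rounds. It uses only tiles of $R$ and leaves all other patches in place.*

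*Proof.* Temporarily fill all but one free tile of $R$ with dummies. Take a constant-size rectangle $Q\subseteq R$, at least $2\times3$, that contains the operands and their neighbours in $R$. Two jumps along an L-shaped route bring the free tile into $Q$. No patch moves by more than one tile, so the operands stay in $Q$.

Even permutations of five or more pieces can send two given pieces to any two positions. Hence $O(1)$ slides within $Q$ put one operand beside the free tile and the other above or below it. Rotate the operands as needed, execute the instruction, and reverse all slides and jumps. ∎

### 4.2 Workers and Rings

The top row and left column form the *margin*, and the other tiles form the *interior*. We keep $b$ free tiles in the margin, called *workers*, and fill all other spare tiles with dummies.

The margin is a path with one corner. The workers can move to any $b$ of its tiles in $2b$ jumps without touching the interior. To do so, match workers to destinations in order, and move those heading toward each end starting with the one nearest that end.

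A *strip* consists of at least two consecutive interior rows, or columns, together with their margin tiles. Workers in disjoint strips act concurrently. A *ring* is a $2\times\ell$ or $\ell\times2$ interior rectangle with $\ell\ge2$, viewed as a cycle. A *step* moves each of its patches one position clockwise. A *slot* is a position that moves along with the steps.

**Lemma 3 (Ring step).** *A worker can step any ring in its strip in $O(1)$ rounds, leaving everything else in place.*

*Proof.* Number the positions clockwise from the top-left corner, which is position $0$. Two jumps bring the worker to position $0$ without meeting the rest of the ring. Four jumps take it counterclockwise around the ring. It then retraces its first two jumps.

The patch at $0$ is now back in place. The last patch has moved to position $1$, and all others have advanced by one. Exchange positions $0$ and $1$ by Lemma 2. ∎

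### 4.3 Reconfiguration

Part (b) below is essentially due to Gozon and Yu [13]. We prove it in the form we need.

**Lemma 4 (Permutation).**

*(a) One worker can permute a ring of $2\ell$ tiles arbitrarily in $O(\ell)$ rounds.*

*(b) The $b$ workers can permute an $h\times\ell$ interior rectangle with $h,\ell\ge2b$ arbitrarily in $O(h\ell/b)$ rounds.*

*(c) If $h=2b$, they can apply any set of disjoint one- and two-patch operations in this rectangle in $O(\ell)$ rounds, returning all patches to their tiles.*

*Proof.* (a) Every permutation is a product of two involutions. We perform each during one full turn of $2\ell$ steps. Number the positions so that $x$ faces $2\ell-1-x$. The sum of the positions of two slots grows by $2$ modulo $2\ell$ with each step, so at some point it equals $-1$ or $0$. The slots then lie in one $2\times2$ square and can be exchanged. A turn needs at most $\ell$ exchanges.

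(b) Use three-phase routing. For a row phase, divide the rows among $b$ strips of at least two and at most $O(h/b)$ rows. Each worker permutes its rows one at a time by (a), treating each as half of a ring. The column phase is symmetric. Repositioning the workers costs $O(b)$.

(c) Use $b$ strips of two rows. By (b), place the operands of each two-patch operation in one column of a strip. Each worker applies at most $2\ell$ operations by Lemma 2. Then undo the permutation. ∎

## 5 The Prefetch Unit

### 5.1 Interface

A *request* is a set of at most $B=2b^2$ patches. To *present* a request is to pause with all its patches inside a $2b\times6b$ interior rectangle, the *core*. The compiler may do anything in the core during the pause, provided each patch returns to its tile.

**Theorem 5 (Prefetching).** *Let $1\le b\le\min\{A,(L-1)/12\}$. Any known sequence of $K$ requests can be presented in order in $O(Kb+L^2/b)$ rounds, excluding the pauses.*

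Put $m=\lfloor(L-1)/(12b)\rfloor$ and $k=6b$. A *window* is $m$ consecutive requests, and an *epoch* is $m$ consecutive windows.

We work in the top-left $2mb\times12mb$ tiles of the interior. This area is cut into $m$ *bands* of $2b$ rows. Each band consists of $b$ *lanes* of two rows. A lane is a ring with $2mk$ columns. Window $r$ of an epoch runs in band $r$, whose first $k$ columns serve as the core.

### 5.2 Lane Engine

**Lemma 6 (Window).** *If a band contains every patch requested in a window, the window can be presented in $O(mb)$ rounds. The rest of the interior is unchanged.*

*Proof.* We assign slots to requests, colour the transfers, and run the lanes in lockstep.

*Slots.* In each lane, label the bottom-row slots by their initial columns $\sigma=1,\dots,2mk$. After $t\le2mk$ steps, slot $\sigma$ is in bottom column $\sigma-t$ if $\sigma>t$, and in top column $t-\sigma+1$ otherwise.

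A *colour* is a pair consisting of a lane and an offset $u\in\{1,\dots,k\}$. There are $bk=3B$ colours. For each colour, request $i$ owns slot $(2i-1)k+u$ of that lane. After step $2ik$, all slots of request $i$ lie in the core, and we present it then.

*Hops.* If a patch occurs in request $i$ and next in request $i'$ of the window, it makes a *hop* from $i$ to $i'$. Suppose it leaves in the slot of request $i$ with some colour of offset $u$. After step

$$t=(i+i'-1)k+u,$$

this slot is in top column $(i'-i)k+1$. The slot of request $i'$ with the same colour is in bottom column $(i'-i)k$. One exchange therefore completes the hop. Since $2ik<t<2i'k$, the exchange falls between the two presentations.

*Colouring.* Call $f=i+i'$ the *frame* of the hop. Frame $f$ consists of steps $(f-1)k+1,\dots,fk$. Split its $n_f$ hops into $\lceil n_f/B\rceil$ groups of size at most $B$.

Two hops conflict if they share their source request, their target request, or their group. Each hop has at most $3(B-1)$ conflicts, so greedy colouring with $3B$ colours avoids them all. Give the first occurrence of each patch a colour that no other arrival at that request uses.

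*Execution.* Permute the band so that each requested patch lies in the slot of its first occurrence. Then step all lanes together and perform the exchanges at their times. After each presentation, permute that request's slots so that every patch with a further hop takes the slot of that hop's colour.

A slot receives at most one arrival, and until then it holds a patch that the window does not request. Thus no exchange disturbs another hop, and every request is complete when presented.

*Cost.* In frame $f$, a lane and a step determine a colour. Each lane therefore has at most $\lceil n_f/B\rceil$ exchanges per step. There are $2m$ frames and at most $mB$ hops, so the steps and exchanges take

$$O\Big(\sum_f k\big(1+\lceil n_f/B\rceil\big)\Big)=O(mk)=O(mb)$$

rounds. By Lemma 4, the band permutation and the $m$ core permutations also take $O(mb)$ rounds, including repositioning of the workers. ∎

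### 5.3 Elevator Engine

To carry patches between bands, cut the same area vertically into $b$ *aisles* of $12m$ columns. The first two columns of an aisle form its *elevator*, a ring of $4mb$ tiles. The rest of the intersection of a lane with an aisle is a *shelf*, a ring of $24m-4$ tiles. The top-left tile of a shelf is its *port* and touches the elevator.

```
  +----+---------+----+---------+
  | el | shelf   | el | shelf   |  lane 1 } band 1
  | ev | shelf   | ev | shelf   |  lane 2 }
  | at | shelf   | at | shelf   |  lane 1 } band 2
  | or | shelf   | or | shelf   |  lane 2 }
  +---aisle 1----+---aisle 2----+
```

**Lemma 7 (Epoch).** *From any arrangement with the workers in the margin, an epoch can be presented in $O(m^2b)$ rounds.*

*Proof.* Call a patch *pending* if the epoch will still request it.

*Assigning shelves.* Form a bipartite multigraph with a departure vertex and an arrival vertex for each window. A patch used in window $r$ and next in window $r'$ gives an edge from departure $r$ to arrival $r'$. Its first use gives an edge from a private extra vertex.

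All degrees are at most $mB=2mb^2$, so König's theorem colours the edges with that many colours. Split the colours into $b^2$ classes of size $2m$, indexed by a lane number and an aisle. Each edge thereby names a departure shelf and an arrival shelf in the same aisle. Each shelf has at most $2m$ departures and $2m$ arrivals.

*Invariant.* Before each window, every pending patch lies on the shelf of its next arrival. On each shelf, these patches fill the positions immediately clockwise of the port.

*Setup.* We first clear the margin. Match each margin tile with its own interior tile at distance $O(1)$. At most $m^2B\le(L-1)^2/72$ patches are pending, the margin has fewer than $3L$ tiles, and $L\ge13$. So one permutation of the interior can put non-pending patches on all the matched tiles.

Exchange each pending margin patch with its match, in $O(L)$ rounds altogether. A second interior permutation establishes the invariant. The setup costs $O(L^2/b)=O(m^2b)$.

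*Window $r$.* By the invariant, the pending patches in band $r$ are exactly those that window $r$ requests. Apply Lemma 6. Then permute the band so that its remaining pending patches lie on their departure shelves, at the port and immediately counterclockwise of it. No elevator now holds a pending patch.

Assign one worker to each aisle. It turns its elevator twice.

* During the first turn, whenever a non-pending elevator patch is beside the port of a shelf in band $r$ that still has departures, exchange the two patches and step that shelf. This loads every departure. Otherwise all $4mb$ elevator slots would have been filled, whereas the aisle has at most $2mb$ departures.
* During the second turn, whenever a pending patch is beside the port of its arrival shelf, exchange it with the patch at the port and step that shelf. The displaced patch is not pending, because a shelf has at most $2m$ arrivals and $24m-4$ positions.

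This restores the invariant. Each worker performs $O(mb)$ steps and exchanges, so each of the $m$ windows costs $O(mb)$. ∎

*Proof of Theorem 5.* Pad the sequence with empty requests to $\lceil K/m^2\rceil$ epochs. Lemma 7 gives $O(Kb+m^2b)$ rounds, and $m^2b=O(L^2/b)$. ∎

## 6 The Carousel Compiler

The compiler divides the circuit into at most $D$ layers of disjoint gates and runs it in one of three modes.

### 6.1 Walking Mode

**Lemma 8.** *For $1\le b\le\min\{A,(L-1)/12\}$, the circuit runs in $O\big((G+L^2)/b+Db\big)$ rounds.*

*Proof.* Cut each layer into batches of at most $b^2$ gates. This gives $K\le G/b^2+D$ batches. Request the operands of each batch by Theorem 5, and execute it in $O(b)$ rounds by Lemma 4(c). ∎

### 6.2 Teleport Mode

With more spare tiles, a batch can span many layers. We lay out its wires in advance as Bell pairs, following the idea of time-optimal computation [14, 3].

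Give each gate a $2\times3$ *cell* with an in-tile and an out-tile for each operand. A *wire* joins two successive gates on a qubit. It is a Bell pair between the out-tile of the earlier gate and the in-tile of the later one. A qubit starts on the in-tile of its first gate.

Once the wires exist, free one unused tile in each cell. A cell applies its gate and then teleports each operand that has a successor. By Lemma 2, all cells of a layer do this concurrently in $O(1)$ rounds.

**Lemma 9.** *For $2\le b\le\min\{\sqrt{A/3},(L-1)/12\}$, the circuit runs in $O\big((G+L^2)/b+D\big)$ rounds.*

*Proof.* List the gates by layer and cut the list into $K$ batches of at most $g=\lfloor b^2/4\rfloor$ gates, with $K=\lceil G/g\rceil$ or fewer. Each request consists of a batch's operands and $6g$ dummies. It has size at most $8g\le B$, and enough dummies exist because $A-b\ge6g$.

During the pause, permute the core so that the operands lie on their first in-tiles and all other cell tiles hold dummies. Create the wires by Lemma 4(c) and execute the cells layer by layer. Then recreate the dummies and permute all patches back.

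A batch that meets $\lambda$ layers costs $O(b+\lambda)$. These values of $\lambda$ sum to at most $D+K$. Adding the cost from Theorem 5 gives the claim. ∎

### 6.3 Pipelined Mode

**Lemma 10.** *There is a constant $C$ such that, if $A\ge CN$ and $G\le ND$, the circuit runs in $O\big(D+\sqrt N(1+G/A)\big)$ rounds.*

*Proof.* Choose an odd side $s=\Theta(\sqrt N)$ such that an $s\times s$ block holds $2N$ cells away from its boundary. For large enough $C$, the chip contains a snake of $J=\Theta(A/N)\ge2$ such blocks. Start with the qubits in the first block, one per cell.

Cut the layer-ordered gate list into batches of $N$ gates, and append to each batch an identity gate on every qubit. Assign the next $J-1$ batches to blocks $2,\dots,J$. Every wire then stays within a block or joins consecutive blocks.

Two consecutive blocks form an $s\times2s$ chip, up to transposition. Its margin holds only dummies, so we can give it $(s-1)/2$ workers. By Lemma 4(c), it creates all wires that end in its second block in $O(s)$ rounds. Do this concurrently for the odd-numbered pairs of blocks, then for the even-numbered pairs.

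Now execute the batches in order. The qubits end in block $J$, one per cell, and the next pass runs in the opposite direction. There are $O(1+G/A)$ passes, each with $O(\sqrt N)$ rounds of preparation. Executing the cells takes $O(D+\lceil G/N\rceil)=O(D)$ rounds in total. ∎

## 7 Analytical Methodology

**Baselines.** All distances are Manhattan distances. A schedule is *anchored* if the qubits have distinct home positions on a grid, and the distance between two qubits never falls below their home distance minus a constant.

Static layouts are anchored. RushHour is anchored because each patch stays within one tile of home on each axis. The architecture of [6] is anchored because it preserves the order of its qubit rows and columns.

**Benchmark.** For even $\nu\le N$, the circuit $E(\nu,\ell)$ has $\ell$ layers of CNOTs on $\nu$ *active* qubits. Its layers cycle through the three matchings of $\Gamma_\nu$.

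**Lemma 11 (Long edges).** *Place the vertices of $\Gamma_\nu$ on distinct tiles, and let $s=\lfloor\sqrt{\nu/2}\rfloor$. Any edge set $F$ that omits at most $\nu/48$ edges has total length at least $s\nu/48$.*

*Proof.* Applying (1) to an indicator function shows that at least $|X|/12$ edges leave any set $X$ with $|X|\le\nu/2$. Partition the grid into $s\times s$ squares with a uniformly random offset. Each square holds at most $\nu/2$ vertices. So at least $\nu/24$ edges join different squares, and at least $\nu/48$ of these lie in $F$. An edge of length $x$ joins different squares with probability at most $x/s$. Take expectations. ∎

**Cost model.** We track three quantities during a schedule:

* $M$ is the total distance travelled by active qubits.
* $\Lambda$ is the sum, over executed circuit CNOTs, of the distance between the operands.
* $\Phi$ is the sum, over existing Bell pairs, of the distance between the halves.

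**Lemma 12 (Transport).** *After $t$ rounds, $\Lambda+\Phi\le6At$ and $M+\Lambda+\Phi\le6(A+\nu)t$.*

*Proof.* In one round, walking adds at most $2\nu$ to $M$. It adds at most $2A$ to $\Phi$, since Bell halves occupy spare tiles.

Charge every other instruction to its last round, and let $\varphi\ge1$ be the size of its footprint. Patches joined by a path of $\rho$ tiles are at distance at most $\rho+1$. So a direct CNOT or a Bell preparation adds at most $2\varphi$ to $M+\Lambda+\Phi$, and an exchange adds at most $4\varphi$.

A teleport or teleported CNOT covers a distance of at most $\varphi$ plus the length of the pair it consumes. That length is removed from $\Phi$, so the net increase is at most $\varphi$. This also holds when the teleported patch is itself a Bell half.

The footprints in one round total at most $A$, so these instructions add at most $4A$. Omitting $M$ gives the first inequality. ∎

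**Lemma 13 (Lower bound).** *For $\ell\ge106$, every schedule of $E(\nu,\ell)$ takes $\Omega\big(G'\sqrt\nu/(A+\nu)\big)$ rounds, where $G'=\nu\ell/2$.*

*Proof.* A round completes at most $\nu/2$ gates. Cut time greedily into intervals that each complete between $52\nu$ and $53\nu$ gates. There are at least $\lfloor G'/(53\nu)\rfloor\ge G'/(106\nu)$ such intervals. Fix one.

We first show that almost every edge is executed in it. Let $f(v)$ count the gates completed on qubit $v$ during the interval, so that $\bar f\ge104$. Each qubit uses its three edges cyclically. If an edge $uv$ is executed $y$ times, then $f(u)$ and $f(v)$ are both within $2$ of $3y$. Hence $|f(u)-f(v)|\le4$, and (1) gives

$$\sum_v\big(f(v)-\bar f\big)^2\le6\cdot16\cdot\frac{3\nu}2=144\nu .$$

At most $144\nu/102^2\le\nu/72$ vertices can therefore have $f(v)\le2$. An unexecuted edge has both ends among these vertices, so at most $\nu/48$ edges are unexecuted.

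Apply Lemma 11 to the positions at the start of the interval. The executed edges have total length at least $s\nu/48$. The length of such an edge is at most the distance its endpoints travel in the interval, plus their distance when its gate executes. Each qubit has three edges, so $M+\Lambda$ grows by at least $s\nu/144$.

Summing over the intervals gives $M+\Lambda=\Omega(G'\sqrt\nu)$. Lemma 12 completes the proof. ∎

## 8 Evaluation

We ask how little space suffices (**RQ1**), how much time is saved at equal space (**RQ2**), whether the trade-off is optimal (**RQ3**), and what the results mean at finite size (**RQ4**).

### 8.1 Space Efficiency

**Corollary 14.** *With one spare tile, every $G$-gate circuit runs in $O(G+N)$ rounds.*

*Proof.* For $L\ge13$, use Lemma 8 with $b=1$ and $D\le G$. A smaller chip has constant size, and Lemma 2 serves each gate directly. ∎

With no spare tile, no gate instruction has a footprint available.

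> **RQ1.** A chip of $N+1$ tiles is necessary and sufficient for a constant amortized number of rounds per gate.

### 8.2 Time Efficiency

**Theorem 15.** *Let $N$ be even and sufficiently large, $A\le N$ and $\ell\ge3$. Let $G=N\ell/2$ be the size of $E(N,\ell)$. Every anchored schedule of this circuit takes $\Omega(G\sqrt N/A)$ rounds, for every choice of homes. Carousel takes $O\big(G/\min\{A,\sqrt N\}\big)$ rounds.*

*Proof.* Apply Lemma 11 to the home positions. Every three layers add $\Omega(N^{3/2})-O(N)$ to $\Lambda$, so $\Lambda=\Omega(G\sqrt N)$. The first inequality of Lemma 12 gives the lower bound. For the upper bound, use Lemma 8 with $b=\min\{A,\lfloor(L-1)/12\rfloor\}$ and $D=2G/N$. ∎

Anchored designs thus need $\Omega(\sqrt N)$ spare tiles to guarantee a constant number of rounds per gate. RushHour's corridor has the optimal order of size within that class.

For a fixed placement, FLASQ charges each CNOT an ancilla volume at least proportional to its length and divides the total by $A$ [5]. By Lemma 11, its estimate for this circuit is also $\Omega(G\sqrt N/A)$, which Carousel beats asymptotically.

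> **RQ2.** With $A=2\sqrt N+1$, RushHour needs $\Omega(N)$ rounds per layer of $E(N,\ell)$. Carousel needs $O(\sqrt N)$ rounds per layer of any circuit.

### 8.3 Trade-off: The Optimal Frontier

*Proof of Theorem 1, upper bound.* If $L<25$, the chip has constant size and Lemma 2 gives $O(G)=O(G/A)$. Otherwise let $\beta=\lfloor(L-1)/12\rfloor\ge2$. Note that $L^2\le G$ and $w\le N$.

* If $A\le w$, use Lemma 8 with $b=\min\{A,\lceil\sqrt w\rceil,\beta\}=\Theta(\min\{A,\sqrt w\})$. Since $D\sqrt w=G/\sqrt w$, the time is $O(G/A+G/\sqrt w)$. Here $\nu=w$, so this is $O(T^*)$.
* If $w<A\le CN$, then $\nu=\Theta(A)$. For $A<12$, use Lemma 8 with $b=1$. Otherwise use Lemma 9 with $b=\min\{\lfloor\sqrt{A/3}\rfloor,\beta\}=\Theta(\sqrt A)$. The time is $O(D+G/\sqrt A)$.
* If $A>CN$, taking $C\ge1$, then $\nu=N$. Since $G\ge A$, Lemma 10 gives $O(D+G\sqrt N/A)$.

All colourings and routings involved are computable in polynomial time.

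*Lower bound.* It suffices to give one circuit for each term of $T^*$.

* A chain of $D$ gates needs $D$ rounds.
* Spread $G$ $T$ gates evenly over the qubits. The depth is $\lceil G/N\rceil\le D$. Each gate uses a spare tile for a round, so $G/A$ rounds are needed.
* If $\nu<2$, the third term is $O(G/A)$. Otherwise let $\nu'=2\lfloor\nu/2\rfloor\ge\nu/2$ and $\ell=\min\{D,\lfloor2G/\nu'\rfloor\}$. The hypothesis $106N\le G\le ND$ gives $\ell\ge106$. Since $\nu D\ge G$, the circuit $E(\nu',\ell)$ has between $G/4$ and $G$ gates. Apply Lemma 13. ∎

> **RQ3.** Carousel is within a constant factor of the worst-case optimum for every $A$. Between $A=\sqrt w$ and $A=w$, extra tiles improve that optimum by at most a constant factor.

### 8.4 Practicality

The constants in Theorem 1 are large and unoptimized. For dense CNOT layers, the prefetch unit can be bypassed to obtain an explicit bound.

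**Proposition 16.** *Let $n\ge4$ be even, and place $n^2$ qubits in the interior of an $(n+1)\times(n+1)$ chip. With the durations of §2.1, any layer of CNOTs takes at most $26n-5$ rounds and leaves the margin free.*

*Proof.* We use the result that a $2\times h$ sliding-tile puzzle with two holes can be rearranged arbitrarily in $10h-13$ parallel moves [13, Lemma 5.6]. These moves are legal walks.

Pair up the idle qubits arbitrarily. Form a multigraph whose vertices are the $n/2$ double columns and whose edges are the pairs of qubits. It is $2n$-regular, so by Petersen's theorem it splits into $n$ two-factors. Assign two factors to each double row. Each double column then has exactly four qubits assigned to each double row.

Rearrange all double columns concurrently, each with its two margin tiles, so that every qubit reaches its double row. Then rearrange all double rows so that each pair shares a column. Each phase takes $10n-3$ rounds.

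Finally, sweep the free column across the chip. At each of its $n$ stops, rotate the adjacent operands (3 rounds), apply their CNOTs through the two free tiles beside each pair (2 rounds), and advance (1 round). One more round returns the column. The total is $2(10n-3)+6n+1$. ∎

On the same chip, RushHour's staircase crosses each vertical grid line only once. For any placement, there is a layer of $n(n/2-2)$ gates whose paths must all cross one central line. If Bell pairs are consumed where they were prepared, this layer takes at least $n(n/2-2)$ rounds. Proposition 16 is faster for every even $n\ge58$, that is, from 3,364 qubits.

**Limits.** We ran no experiments, and these bounds do not improve RushHour's measured times on its benchmarks of 12–100 qubits. The guarantees are amortized and require the gate sequence in advance. The lower bounds concern schedules that execute the given gates, so they do not constrain circuit resynthesis or Pauli-based computation.

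Carousel also walks patches far more often than RushHour, so its error budget depends more heavily on the error rate of walking. Using the established speed of two rounds per tile [4] in place of one at most doubles our running times.

> **RQ4.** The explicit bound for CNOT layers overtakes the corridor at a few thousand qubits. Constants that compete on smaller chips remain open.

## 9 Related Work

**Resource models and fixed layouts.** FLASQ [5] estimates cost from fluid ancilla volume and does not claim rigorous bounds. Beverland, Kliuchnikov and Schoute [8] route a layer in $O(\sqrt N)$ rounds with linear spare area. Lemma 8 attains that time with $O(\sqrt N)$ spare tiles. Hamada et al. [15] improve routing on fixed layouts by using two time slices. Yuan and Zhang [16] characterize the per-layer overhead of unitary compilation by the routing number of the device.

**Mobile logical qubits.** RushHour [1] is the closest work and supplies our primitives. Wang et al. [6] vary the spacing of a fixed virtual floorplan, and Sharma and Murali [17] move data patches within dense layouts. LSQCA [7] separates dense memory from a compute region and suggests prefetching as future work. Theorem 5 shows that prefetching can remove the dependence on memory size. Denser encodings [18] reduce the physical cost of storage, which is a separate question.

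**Sliding-tile puzzles.** Gozon and Yu [13] give tight bounds for a single rearrangement with few holes. Their rectangular shifts underlie our ring step. Theorem 5 serves a long sequence of overlapping requests, each at a cost independent of the board size.

**Classical techniques.** Our lanes adapt the counter-moving streams of systolic priority queues [19]. Our bands group patches by their next use, as calendar queues do [20]. Nested prefetching, as in oblivious Turing-machine simulation [21], pays a logarithmic overhead that our two engines avoid. Batching by width follows Brent [22]. The lower bound combines the wire-length reasoning of VLSI theory [23] with concentration on expanders [24].

## 10 Conclusion

Moving the qubits as well as the free space makes dynamic lattice surgery asymptotically more efficient. One spare tile gives a constant amortized cost per gate, and a corridor's worth of spare tiles gives $O(\sqrt N)$ rounds per layer. Across all amounts of spare area, the worst-case time is $\Theta\big(D+G/A+G\sqrt\nu/(A+\nu)\big)$. The main remaining task is to reduce the constants enough for early fault-tolerant chips.
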